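# Deformations of the Tracy–Widom distribution by a rough random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random stiffness in the Gaussian ensembles is known to carry the largest eigenvalue from the Tracy–Widom (TW) distribution to a normal one. We let the whole confining potential be random, for any Dyson index β > 0. If the disorder has Hölder exponent above 1/2, or is Brownian, it only displaces the edge, and the three known regimes persist. This threshold is sharp. Fractional Brownian disorder of index h < 1/2 produces a new family of laws, which joins TW to the endpoint of a random obstacle problem and has left tail exponent 3 − 2h. When eigenvalues are also removed at random, a deformation of the Weibull distribution results.

## I. Introduction

The fluctuations of the largest eigenvalue of the three Gaussian ensembles were determined by Tracy and Widom in the 1990s [1]. Ramírez, Rider and Virág extended the result to every β > 0 [2]. The same law holds when the Gaussian potential is replaced by a fixed regular potential of class $C^4$ [3].

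A second source of randomness can deform this law. Johansson found a transition from TW to the normal distribution in a deformed unitary ensemble [4]. Bohigas, de Carvalho and Pato [5] studied two further models for β = 1, 2, 4. In the first, the coefficient of the quadratic potential is random with relative spread $N^{-z}$. The limit is TW for $z>2/3$, normal for $z<2/3$, and their convolution at $z=2/3$. In the second, eigenvalues are deleted independently, and TW turns into a Weibull distribution.

Bothner and Buckingham have since analysed the tails in the second model [6]. Transitions of the first kind have been proved for Wigner matrices with a random diagonal [7] and for sparse graphs [8]. In all of them the disorder acts on the edge as a translation. Deterministic weights varying on the scale of the edge spacing have been treated for β = 2, in cases where the limit is the Airy process reweighted by a convergent product over its points [9].

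Our aim is to extend both models of [5] to all β and to potentials with infinitely many random modes, including nowhere differentiable ones. We find the roughness at which disorder ceases to be a translation and construct the laws that appear beyond it. To our knowledge these laws are new. The results are Theorems 1–3, which close Sections III–V.

The proofs borrow several ideas. Identity (9) is a weighted form of Ameur's identity for Lagrange polynomials [10]. Locating zeros through the derivative at the zeros is a theme of Blatt and Totik [11]. Describing an infinite log-gas by its conditional laws follows [12]. Uniqueness from monotonicity and a statistical symmetry is in the spirit of [13], and (17) is an analogue of a result of Buyarov and Rakhmanov [14]. Standard potential theory [15] is used freely.

Let $\lambda_1>\dots>\lambda_N$ have density proportional to

$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\exp\Big(-\beta N\big[\tfrac14\lambda_i^2+\sigma W(\lambda_i)\big]\Big),\qquad \sigma=\sigma_N\to0. \tag{1}$$

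The density is normalized for each realization of the random function $W$, and convergence in law (⇒) includes the average over $W$. For $W=0$, the points $N^{2/3}(\lambda_j-2)$ converge jointly to the Airy$_\beta$ process. Its top point $\mathrm{TW}_\beta$ satisfies $\log P(\mathrm{TW}_\beta\le -s)\sim-\beta s^3/24$ as $s\to\infty$ [2].

Let $B$ be two-sided fractional Brownian motion, with $B(0)=0$ and $E(B(x)-B(y))^2=|x-y|^{2h}$. We consider three kinds of disorder, each with its own length $\ell_*$.

* **Hölder, $1/2<h\le1$.** Here $W$ may depend on $N$, and $\|W\|=\|W\|_{C^h[-3,3]}+\sup|W(\lambda)|/(1+\lambda^2)$ is tight. We set $\ell_*=\sigma$ and assume
$$\mathcal D(W):=\frac2\pi\int_{-2}^2\frac{W(\lambda)-W(2)}{(2-\lambda)^{3/2}(2+\lambda)^{1/2}}\,d\lambda\ \Rightarrow\ D.$$
* **Brownian, $h=1/2$.** Here $W=B$, $\ell_*=\frac2\pi\sigma\sqrt{\log(1/\sigma)}$, and $D$ denotes a standard normal variable.
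* **Rough, $0<h<1/2$.** Here $W=B$ and $\ell_*=\sigma^{2/(3-2h)}$.

## II. Ensembles with an irregular potential

### A. Edge variables

The potential is deterministic until Section II E. Choose $\ell\ge N^{-2/3}$ with $\ell\to0$, and put

$$\lambda=2+\ell x,\quad \hbar=\frac1{N\ell^{3/2}}\le1,\quad L=\frac4\ell,\quad U(x)=\sigma\ell^{-3/2}[W(2+\ell x)-W(2)]. \tag{2}$$

The one-particle weight becomes $e^{-\beta(Q+U)/\hbar}$, where $Q(x)=\frac12\sqrt L\,x+x^2/(2\sqrt L)$. The semicircle density is $\rho(x)=\pi^{-1}\sqrt{-x(1+x/L)}$ on $S=[-L,0]$, with mass $N\hbar$. Up to a constant, its logarithmic potential minus $\operatorname{Re}Q$ is

$$\phi_L(z)=-\operatorname{Re}\int_0^z\sqrt{w(1+w/L)}\,dw.$$

Write $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $z_*$ be the point of $S$ nearest to $z$, $d=|z-z_*|$, and $r=\min(|z|,|z+L|)$. Then $\phi_L=0$ on $S$, and on the real axis

$$-\phi_L\ge\max\big(\tfrac23d^{3/2},\ d^2/(2\sqrt L)\big). \tag{3}$$

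For $V\in C^2(S)$ define

$$\tau_\pm(V)=\mp\frac2{\pi\sqrt L}\int_SV'(y)\Big(\frac{L+y}{-y}\Big)^{\pm1/2}dy.$$

Call $V$ *$A$-regular* if $|V'|,|V''|,|\tau_\pm(V)|\le A$. Our hypothesis is that, for some $\kappa\in(0,1/2)$ and some $A$-regular $V$,

$$|U-V|\le A\langle x\rangle^\kappa\ \text{ on }S,\qquad U(x)\ge V(x_*)-A\langle x_*\rangle^\kappa+\tfrac14\phi_L(x)\ \text{ on }\mathbb R. \tag{H}$$

If $U=O(\langle x\rangle^\kappa)$, then (H) holds with $V=0$. Constants $C$ depend only on $A,\kappa,\beta$, and $L$ is large.

Let $R(z)=\sqrt{z(z+L)}\sim z$. The bounded harmonic extension of $V$ from $S$ is $\mathcal PV(z)=\int_SVk_z\,dy$, with

$$k_z(y)=\frac1{\pi|R(y)|}\operatorname{Re}\frac{R(z)}{z-y}.$$

Its derivative is

$$2\partial_z\mathcal PV=\frac1{\pi R(z)}\int_S\frac{V'(y)|R(y)|}{y-z}dy=\frac{(z+L)\tau_+-z\tau_-}{2\sqrt L\,R(z)}+\frac{R(z)}\pi\int_S\frac{V'(y)\,dy}{(z-y)|R(y)|}. \tag{4}$$

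Indeed, the middle expression is $O(z^{-2})$ at infinity and has real part $V'$ on both sides of $S$.

The last term in (4) equals 1 when $V'\equiv1$. Subtracting $V'(z_*)$ therefore bounds it by

$$A+A|R(z)|\int_S\min\Big(1,\frac2{|z-y|}\Big)\frac{dy}{|R(y)|}\le C\log(2+r).$$

Hence

$$|\nabla\mathcal PV|\le C\big(r^{-1/2}+\log(2+r)\big),\qquad |\mathcal PV(x)-V(x_*)|\le C(1+d^{5/4})\quad(x\in\mathbb R). \tag{5}$$

In particular, $\phi_L+\mathcal PV$ oscillates by at most $C$ on each disc $|z-x|\le1/\langle x\rangle$ with $x$ real.

Because $\kappa<1/2$, the function $\langle x\rangle^\kappa$ is $C$-regular. This is the origin of the threshold 1/2. Comparison with $1+\operatorname{Re}z^\kappa$ in $\mathbb C\setminus(-\infty,0]$ also gives

$$\mathcal P[\langle\cdot\rangle^\kappa](z)\le C\langle z\rangle^\kappa. \tag{6}$$

### B. The characteristic polynomial

Put $\zeta(z)=c_0e^{-Q(z)/\hbar}\prod_j(z-x_j)$ and $v=\hbar\log|\zeta|$. For each configuration, fix $c_0>0$ by

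$$\int_{\mathbb R}\langle x\rangle^{-2-\beta}e^{\beta(v-U)/\hbar}dx=1. \tag{7}$$

Note that $v(x+iy)$ increases with $|y|$.

*Upper bound.* The function $v-\phi_L$ is subharmonic off $S$ and bounded near infinity, so it is at most $\int_S vk_z$. Jensen's inequality and (7) give

$$\int_S(v-U)k_z\,dy\le\frac\hbar\beta\int_S\big[(2+\beta)\log\langle y\rangle+\log k_z\big]k_z\,dy.$$

We have $k_z(y)\le|R(z)|/(d\,|R(y)|)$. Also $\int k_z\log|R|=\log|R(z)|-G(z)$, where $G\le\log(3+|z|)$ is the Green function of $\mathbb C\setminus S$ with pole at infinity. Thus $\int k_z\log k_z\le G(z)-\log d$. With (H) and (6) we obtain

$$v\le\phi_L+\mathcal PV+C\langle z\rangle^\kappa \tag{8}$$

for $|\operatorname{Im}z|\ge1/\langle\operatorname{Re}z\rangle$. Monotonicity in $|\operatorname{Im}z|$ extends (8) to all of $\mathbb C$.

*Derivatives at the zeros.* In this step the particles are unordered. Given the others, $x_j$ has density $p_j(x)\propto|\zeta(x)/(x-x_j)|^\beta e^{-\beta U(x)/\hbar}$. Set

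$$T_j=\frac{\langle x_j\rangle^{-2}}{p_j(x_j)}\int\langle x\rangle^{-2}p_j(x)\,dx.$$

Since $\int\langle x\rangle^{-2}dx=\pi$,

$$E[T_j\mid\text{others}]=\pi E[\langle x_j\rangle^{-2}\mid\text{others}]. \tag{9}$$

Define $Y\ge0$ by $e^{\beta Y}=1+\sum_jT_j$. Inserting $|x-x_j|\le\langle x\rangle\langle x_j\rangle$ in (7) yields

$$\hbar\log|\zeta'(x_j)|\ge U(x_j)-C\hbar\log\langle x_j\rangle-\hbar Y. \tag{10}$$

*Lower bound.* Let $\varrho=\hbar/\langle x_j\rangle$, and let $M_j$ be the maximum of $|\zeta|$ on $|z-x_j|\le\varrho$. Let $D_j$ be the disc about $x_j$ of radius $\varrho^2|\zeta'(x_j)|/(4M_j)$. Cauchy's estimates show that this radius is at most $\varrho/4$, and that $|\zeta|\ge\varrho^2|\zeta'(x_j)|^2/(8M_j)$ on $\partial D_j$. On that circle, (8) and (10), followed by (H), (3) and (5), give

$$v\ge2U(x_j)-(\phi_L+\mathcal PV)(x_j)-C\langle x_j\rangle^\kappa-2\hbar Y\ge\tilde V((x_j)_*)-2\hbar Y.$$

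Here $\tilde V=V-C_1\langle\cdot\rangle^\kappa$, with $C_1$ a large constant.

The function $\tilde V$ is $C$-regular. By (3) and (5), $w=\phi_L+\mathcal P\tilde V$ is at most $\tilde V((x_j)_*)+C$ on $\partial D_j$. Its Riesz measure $\Delta w/2\pi$ lies on $S$, has mass $N\hbar$, and has density $\rho+O(r^{-1/2}+\log(2+r))$.

For a large constant $T$, this density is positive where $r\ge T$, and it has positive integral over each end interval of length $T$. Replace it by its average on these two intervals. This changes $w$ by at most $C$ and produces a subharmonic function $\hat w$.

Outside the discs, $\hat w-v$ is subharmonic and bounded near infinity. On their boundaries it is at most $C+2\hbar Y$. The maximum principle and (6) give

$$v\ge\phi_L+\mathcal PV-C\langle z\rangle^\kappa-2\hbar Y \tag{11}$$

outside the discs. In particular, (11) holds for $|\operatorname{Im}z|\ge\hbar/\langle\operatorname{Re}z\rangle$ and for real $z\ge x_1+1$.

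*Size of $Y$.* Let $\Sigma=\sum_j\langle x_j\rangle^{-2}$. Then $\hbar\Sigma\le C[v(2i)-v(i)]\le C(1+\hbar Y)$. By (9), $M=Ee^{\beta Y}=1+\pi E\Sigma$ is finite, and Jensen's inequality gives $M\le C/\hbar+C\log M$.

If $x_1>0$, Cauchy's estimate with (8), (10) and (H) gives $-\frac34\phi_L(x_1)\le C(1+x_1^{5/4})+\hbar Y$. Altogether,

$$Ee^{\beta Y}\le C/\hbar,\qquad \hbar\Sigma\le C(1+\hbar Y),\qquad x_1\le C(1+\hbar Y). \tag{12}$$

None of these constants depends on $N$.

We say that a sequence of ensembles *converges to $(U,t)$* if:

* $L\to\infty$, and (H) holds for $U_N,V_N$ with fixed $A,\kappa$;
* $U_N\to U$ locally uniformly, where $U$ is continuous and $O(\langle x\rangle^\kappa)$;
* $V_N\to0$ locally uniformly, and $\tau_+(V_N)\to t$.

Then $V_N'\to0$ locally, and the last term in (4) vanishes in the limit by dominated convergence. So, locally uniformly,

$$\phi_L+\mathcal PV_N\to-\tfrac23\operatorname{Re}z^{3/2}+t\operatorname{Re}z^{1/2}=\phi^t+O(1),\qquad\phi^t(z):=-\tfrac23\operatorname{Re}(z-t)^{3/2}. \tag{13}$$

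The Riesz measure of $\phi^t$ has density $\pi^{-1}\sqrt{(t-x)_+}$.

### C. The limit with $\hbar=1$

Let the ensembles converge to $(U,t)$. By (8) and (12), $(\zeta_N,Y_N)$ is tight. Along a subsequence we may assume almost sure convergence, locally uniform for $\zeta_N$. By (11), the limit $\zeta$ is not identically zero. It has order at most 3/2, and its zeros $x_1\ge x_2\ge\dots$ are the limits of the particles.

We first count these zeros. By (8), (11) and (13), $v-\phi^t=O(\langle z\rangle^\kappa)$ for $|\operatorname{Im}z|\ge1/\langle\operatorname{Re}z\rangle$, and the upper bound holds everywhere. By the sub-mean inequality, the mean of $|v-\phi^t|$ on the disc of radius $3/\langle x\rangle$ about $x+i/\langle x\rangle$ is also $O(\langle x\rangle^\kappa)$.

For large $s$, put $\eta=s^{-1/2}$ and

$$\chi(x+iy)=\theta\Big(\frac{x+s}{\sqrt{\eta^2+y^2}}\Big)\,\theta\Big(3-\frac{|x+iy|}s\Big),$$

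where $\theta$ rises smoothly from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. Since $|\Delta\chi|\le C(\eta+|z+s|)^{-2}$, we get $\int(v-\phi^t)\Delta\chi=O(s^\kappa\log s)$. Hence

$$\#\{j:x_j>-s\}=\tfrac2{3\pi}(s+t)^{3/2}+O(s^\kappa\log s).$$

As $\kappa<1/2$, this implies

$$x_j+(3\pi j/2)^{2/3}\to t\qquad(j\to\infty). \tag{14}$$

For any sequence obeying (14), and $y>x_{K+1}$, define

$$F_K(y)=\lim_{J\to\infty}\Big[\sum_{j=K+1}^J\frac1{y-x_j}-\Big(\frac{12J}{\pi^2}\Big)^{1/3}\Big].$$

Comparison with an integral shows that the limit exists and that $F_K(y)=-\sqrt y+o(1)$ as $y\to\infty$.

Let $\zeta_K=\zeta/\prod_{j\le K}(z-x_j)$. By Hadamard's theorem, $\zeta_K'/\zeta_K-F_K$ is constant. The constant is zero, because $\log|\zeta(y)|=-\frac23y^{3/2}+O(\sqrt y)$ as $y\to\infty$.

At finite $N$, the top $K$ particles, given the others, form a log-gas with one-particle weight $|\zeta_K|^\beta e^{-\beta U_N}$. By (8) and (H), this weight is $O(e^{-y})$ at $+\infty$, uniformly in $N$. Dominated convergence therefore shows that the conditional density in the limit is proportional to

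$$\prod_{i<j\le K}(y_i-y_j)^\beta\prod_{i\le K}\exp\Big(\beta\int^{y_i}F_K-\beta U(y_i)\Big),\qquad y_1>\dots>y_K>x_{K+1}. \tag{15}$$

Call a law satisfying (14), and (15) for all $K$, a *$(U,t)$-state*. We have proved:

**Proposition 1.** *If ensembles with $\hbar=1$ converge to $(U,t)$, the laws of $(x_1,x_2,\dots)$ are tight, and every limit is a $(U,t)$-state.*

### D. The limit $\hbar\to0$

Call $v$ a *$(U,t)$-solution* if it solves the following obstacle problem:

$$\begin{gathered}v\text{ is subharmonic on }\mathbb C\text{ and harmonic off }\mathbb R,\qquad v=\phi^t+O(\langle z\rangle^\kappa),\\ v\le U\text{ on }\mathbb R,\qquad v=U\text{ on the support of }\mu=\Delta v/2\pi.\end{gathered} \tag{16}$$

A solution is continuous, by the continuity principle for potentials. Let $b(U,t)$ be the largest point of $\operatorname{supp}\mu$, and $c(U,t)$ the largest point of the contact set $\{v=U\}$. Both are finite, and $b\le c$. We omit $t$ when it is zero.

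*Comparison.* Let $v_1,v_2$ be solutions with parameters $t_1\le t_2$, and fix $\kappa'\in(\kappa,1/2)$. Averaging the Riesz measure near $t_1$, as in Section II B, gives a subharmonic function

$$w=\phi^{t_1}-\operatorname{Re}(z-t_1)^{\kappa'}+O(1).$$

After subtracting a constant, $w\le U$ on $\mathbb R$. For $0<\eta<1$, the function $(1-\eta)v_1+\eta w-v_2$ is subharmonic off $\operatorname{supp}\mu_2$, is nonpositive on it, and tends to $-\infty$ at infinity. It is therefore nonpositive. Letting $\eta\to0$ gives $v_1\le v_2$. In particular, solutions are unique.

If $t_1<t_2$, then $v_2-v_1$ is nonnegative, superharmonic and not identically zero on the connected set $\mathbb C\setminus\operatorname{supp}\mu_2$. So it is positive there. It vanishes at every contact point of $v_1$, whence

$$c(U,t_1)\le b(U,t_2)\qquad(t_1<t_2). \tag{17}$$

*Convergence.* Let ensembles with $\hbar\to0$ converge to $(U,t)$, and take any configurations with $\hbar Y\to0$. By (8), (11) and (13), a subsequence of $v_N$ converges in $L^1_{\rm loc}$, and locally uniformly off $\mathbb R$, to a subharmonic $v=\phi^t+O(\langle z\rangle^\kappa)$.

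Jensen's inequality and (7) give $\int_J(v_N-U_N)\le o(1)$ for each bounded interval $J$. Locally, $v_N$ is the potential of weakly convergent measures on $\mathbb R$ plus a convergent harmonic function. Hence $\int_Jv_N\to\int_Jv$, and shrinking $J$ to a point gives $v\le U$.

Next, $|\zeta(x_j+iy)|\ge|y\,\zeta'(x_j)|$. If $x$ is a limit of particles, (10) gives $v(x+iy)\ge U(x)$ for $y\neq0$. Upper semicontinuity then gives $v(x)\ge U(x)$. Every point of $\operatorname{supp}\mu$ is such a limit, so $v$ is the solution. By (12), $x_1$ is bounded above, and its limit points lie in $[b,c]$.

**Proposition 2.** *If ensembles with $\hbar\to0$ converge to $(U,t)$, then $\hbar\sum_j\delta_{x_j}\to\mu$ vaguely and $\operatorname{dist}(x_1,[b,c])\to0$. This holds along any configurations with $\hbar Y\to0$, and hence in probability by (12).*

Taking $U_N=U$ and $V_N=0$ shows that states and solutions exist for $t=0$. For general $t$ they are the translates by $t$ of those for $\theta_tU=U(\cdot+t)-U(t)$.

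### E. Uniqueness

We use the following inequality [16]. Suppose probability densities $p,p'$ on $\mathbb R^K$ satisfy $p(\mathbf y\wedge\mathbf y')p'(\mathbf y\vee\mathbf y')\ge p(\mathbf y)p'(\mathbf y')$. Then $\int\Phi p\le\int\Phi p'$ for every bounded increasing $\Phi$.

Take independent samples $\mathbf x,\mathbf x'$ of a $(U,t)$-state and a $(U,t')$-state, with $t<t'$. By (14), the event that $x_j\le x_j'$ for all $j>K$ has probability tending to one as $K\to\infty$. On this event $F_K\le F_K'$ on $(x'_{K+1},\infty)$, where $F_K'$ denotes the force for $\mathbf x'$.

The two densities (15) then satisfy the hypothesis of the inequality. Indeed, the ordered Vandermonde product is log-supermodular, and the factors containing $U$ cancel, however rough $U$ is. Letting $K\to\infty$, the first state is stochastically dominated by the second.

Now let $U$ be random, continuous and $O(\langle x\rangle^\kappa)$, with $\theta_tU$ distributed as $U$ for all $t$. Let $\Phi$ be a bounded increasing function of finitely many coordinates, 1-Lipschitz in the supremum norm. Define $m(U)=\limsup_NE[\Phi\mid U]$ for the ensembles with $\hbar=1$ and $U_N=U$. This quantity is measurable and is attained by a state. So every $(U,0)$-state $\nu$ satisfies

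$$m(\theta_{-t}U)-t\le\nu(\Phi)\le m(\theta_tU)+t\qquad(t>0).$$

The two bounds differ by a nonnegative variable of mean $2t$. Along $t=2^{-k}$ it tends to zero almost surely. Countably many such $\Phi$ determine $\nu$.

Similarly, (17) gives $b(U)\le c(U)\le b(U,t)$, and $b(U,t)$ has the law of $b(U)+t$. Letting $t\downarrow0$, we conclude:

**Proposition 3.** *For almost every such $U$, the $(U,0)$-state is unique and $b(U)=c(U)$.*

This applies to $U=0$. By [2], the $(0,t)$-state is Airy$_\beta$ translated by $t$. The $(0,t)$-solution is $\phi^t$, with $b=c=t$.

## III. From Tracy–Widom to a random shift

Consider Hölder or Brownian disorder, and any scale in (2) with $\ell_*/\ell\to g<\infty$. Let $V=U*\psi$, where $\psi$ is a smooth even probability density on $[-1,1]$.

In the Hölder case, $U$ has Hölder constant at most $a=\sigma\ell^{h-3/2}\|W\|=O(\ell^{h-1/2}\|W\|)$ where $|\lambda|\le3$. So $|U-V|,|V'|,|V''|\le Ca$ on $S$. Outside $S$,

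$$|U(x)-U(x_*)|\le C\|W\|\,(1+d+\sigma d^2/\sqrt L),$$

which (3) absorbs. Let $W_\ell$ be $W$ mollified on scale $\ell$. Integration by parts gives

$$\tau_+(V)=\frac\sigma\ell\,\mathcal D(W_\ell)=\frac\sigma\ell\big[\mathcal D(W)+O(\ell^{h-1/2}\|W\|)\big].$$

By reflection, $\tau_-(V)=O(\|W\|)$.

In the Brownian case, $U$ has the law of $aB$ with $a=\sigma/\ell$, and $a\sqrt{\log L}$ is bounded. The largest oscillation of $B$ on a unit interval in $[-L-1,1]$ is $O(\sqrt{\log L})$ in probability. So the suprema of $|U-V|,|V'|,|V''|$ on $S$ are tight. The supremum of $|U(x)-U(x_*)|/(1+d)$ is also tight. The variables $\tau_\pm(V)$ are Wiener integrals of variance

$$\frac{4a^2}{\pi^2}\big(\log L+O(1)\big)\to g^2.$$

In both cases (H) holds with a tight constant $A$, the functions $U$ and $V$ tend to zero locally uniformly in probability, and $\tau_+(V)\Rightarrow gD$. Propositions 1–3 apply to every deterministic sequence of potentials along which $A$ is bounded, $U,V\to0$ and $\tau_+$ converges. By compactness, their conclusions hold conditionally on $W$, in probability, after centering by $\tau_+$. Choosing $\ell=N^{-2/3}$ or $\ell=\ell_*$ gives the three regimes.

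**Theorem 1.** *Let β > 0, let the disorder be Hölder or Brownian, and suppose $N^{2/3}\ell_*\to g\in[0,\infty]$. With $D$ independent of $\mathrm{TW}_\beta$,*

$$\begin{cases}N^{2/3}(\lambda_1-2)\Rightarrow\mathrm{TW}_\beta,&g=0,\\ N^{2/3}(\lambda_1-2)\Rightarrow\mathrm{TW}_\beta+gD,&0<g<\infty,\\ (\lambda_1-2)/\ell_*\Rightarrow D,&g=\infty.\end{cases}$$

The three regimes of [5] are the case $W=\xi\lambda^2/4$ and $\sigma=N^{-z}$, with $\xi$ asymptotically normal. There $\mathcal D(W)=-\xi$. For Brownian disorder the crossover moves to $\sigma\asymp N^{-2/3}/\sqrt{\log N}$.

## IV. From Tracy–Widom to a pinned edge

Now let $h<\kappa<1/2$. Let $\mathcal U$ be the Banach space of continuous $u=o(\langle x\rangle^\kappa)$ with $u(0)=0$, normed by $\sup|u|/\langle x\rangle^\kappa$. Almost surely $B\in\mathcal U$.

By self-similarity, $U$ has the law of $aB$ with $a=(\ell_*/\ell)^{3/2-h}$. Propositions 1–3 apply with $V=0$. They give two limits:

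* For $\ell=N^{-2/3}$ and $\ell_*/\ell\to g<\infty$, the edge converges to the unique $(g^{3/2-h}B,0)$-state. Call its top point $X_g$.
* For $\ell=\ell_*\gg N^{-2/3}$, the top particle converges to $b(B)$.

To distinguish these laws from those of Theorem 1, we compute their left tails. Put $q(U)=P(x_1\le-1\mid U)$.

*(i) If $c(u)<-1$, there is $\delta>0$ such that $q(U)\ge1/2$ whenever $\|U-u\|,\hbar,1/L<\delta$.*

Otherwise a sequence of counterexamples would contradict Proposition 2.

*(ii) If $b(u)>-1$, there are $\delta,\delta'>0$ such that $q(U)\le e^{-\delta'/\hbar^2}$ whenever $\|U-u\|,\hbar,1/L<\delta$.*

Let $n=\#\{j:x_j>-1\}$, and let $2m>0$ be the mass that the solution for $u$ puts on $(-1,\infty)$. By the deterministic part of Proposition 2, there is $\eta>0$ such that, for small $\delta$, the inequality $n\le m/\hbar$ forces $Y>\eta/\hbar$.

Resampling one particle changes $n$ by at most one. So (9) gives

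$$E\big[(e^{\beta Y}-1)1_{n=k}\big]\le\pi E\big[\Sigma\,1_{|n-k|\le1}\big].$$

Put $e_k=E[(1+Y)1_{n=k}]$, with $e_{-1}=0$. By (12), for small $\hbar$ and $k\le m/\hbar$,

$$e_k\le e^{-\beta\eta/(2\hbar)}\max(e_{k-1},e_k,e_{k+1}).$$

Thus $\max_{i\le k}e_i$ grows by a factor of at least $e^{\beta\eta/(2\hbar)}$ at each of $\lfloor m/\hbar\rfloor$ steps. Since $q\le e_0$ and $E(1+Y)\le C/\hbar$, claim (ii) follows.

Let $I(u)$ be half the squared Cameron–Martin norm associated with $B$, and define

$$K_h=\inf\{I(u):u\in\mathcal U,\ b(u)\le-1\}. \tag{18}$$

The Cameron–Martin space contains $\psi-\psi(0)$ for all $\psi\in C_c^\infty$, so it is dense in $\mathcal U$.

The infimum is unchanged if the constraint is replaced by $c(u)<-1$. To see this, add to $u$ a small smooth nonnegative bump that vanishes on $(-\infty,b]$ and is positive on $(b,c]$, and subtract a constant to restore $u(0)=0$. This makes $c=b$. Then replace $u$ by $s^{3/2}u(\cdot/s)$ with $s$ slightly above 1, which multiplies $c$ by $s$ and $I$ by $s^{3-2h}$.

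The conclusions of (i) and (ii) are incompatible for small $\hbar$. Hence the neighborhoods in (i) lie in $\{b\le-1\}$, and those in (ii) lie in $\{c\ge-1\}$. Applying (ii) at $u=0$ shows $K_h>0$.

To see that $K_h<\infty$, move the Riesz mass of $\phi^0$ on $[-2,0]$ uniformly onto $[-3,-2]$. Take a bounded continuous $u$ that equals the resulting function on $(-\infty,-2]$ and exceeds it elsewhere, and subtract $u(0)$. Then $c(u)=-2$, and the neighborhood from (i) contains a function with finite $I$.

We now use Schilder's theorem for Gaussian measures [17]: as $a\to0$, $aB$ satisfies the large deviation principle in $\mathcal U$ with speed $a^{-2}$ and rate $I$, and $I$ has compact level sets. Take $\ell_*=gN^{-2/3}$ and $\ell=sN^{-2/3}$, so that $\hbar=s^{-3/2}$ and $a^{-2}=(s/g)^{3-2h}$. By (15), $X_g$ has no atoms, so

$$P(X_g\le-s)=\lim_{N\to\infty}Eq(aB).$$

Claim (i) gives $\liminf_{s\to\infty}a^2\log P(X_g\le-s)\ge-K_h$. For $K<K_h$, cover $\{I\le K\}$ by finitely many neighborhoods from (ii). This gives

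$$P(X_g\le-s)\le e^{-\delta's^3}+e^{-(K-o(1))/a^2},$$

and the first term is negligible.

Finally, by scaling, $b(B)/s$ has the law of $b(aB)$ with $a=s^{h-3/2}$, and $b(aB)=c(aB)$ almost surely. The same neighborhoods therefore give its tail.

**Theorem 2.** *Let β > 0, let the disorder be rough, and suppose $N^{2/3}\ell_*\to g\in[0,\infty]$. Then*

$$\begin{cases}N^{2/3}(\lambda_1-2)\Rightarrow\mathrm{TW}_\beta,&g=0,\\ N^{2/3}(\lambda_1-2)\Rightarrow X_g,&0<g<\infty,\\ (\lambda_1-2)/\ell_*\Rightarrow b(B),&g=\infty.\end{cases}$$

*For finite $g$, the top eigenvalues converge jointly to the state defined by (14) and (15) with $U=g^{3/2-h}B$ and $t=0$, which is almost surely unique. For $0<g<\infty$, as $s\to\infty$,*

$$\log P(X_g\le-s)\sim-K_h(s/g)^{3-2h},\qquad\log P(b(B)\le-s)\sim-K_hs^{3-2h}.$$

*The constant $K_h\in(0,\infty)$ and the law of $b(B)$ do not depend on β.*

Since $2<3-2h<3$, neither law is an affine image of TW, and neither has a nondegenerate normal convolution factor. The threshold in Theorem 1 is therefore sharp.

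For $\sigma=N^{-z}$, the critical exponent is now $z=1-2h/3$ instead of $2/3$. Because the theorem allows arbitrary sequences $\sigma_N$, a diagonal argument also gives $X_g\Rightarrow\mathrm{TW}_\beta$ as $g\to0$, and $X_g/g\Rightarrow b(B)$ as $g\to\infty$.

## V. Deformations of the Weibull distribution

Keep each eigenvalue of (1) independently with probability $f$, and let $\hat\lambda$ be the largest one kept. Then

$$P(\hat\lambda\le2+\ell s)=E(1-f)^{n(s)},\qquad n(s)=\#\{j:x_j>s\}.$$

For fixed $f$ and finite $g$, with $\ell=N^{-2/3}$, this converges to the same expectation in the limiting state.

If $f\to0$ and $Nf\to\infty$, choose $\ell=(Nf)^{-2/3}$, so that $\hbar=f$. Suppose first that $\ell_*/\ell$ has a finite limit. Sections III and IV then verify the hypotheses of Proposition 2. The measure $\mu$ has no atoms, because $v$ is continuous, and $x_1$ is tight. Hence $fn(s)\to\mu(s,\infty)$, and $(1-f)^{n(s)}\to e^{-\mu(s,\infty)}$.

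If instead $(Nf)^{2/3}\ell_*\to\infty$, choose $\ell=\ell_*$, so that $f/\hbar\to\infty$. Then $(1-f)^{n(s)}$ tends to 0 for $s<b$ and to 1 for $s>b$.

**Theorem 3.** *Let β > 0, $f\to0$, $Nf\to\infty$ and $(Nf)^{2/3}\ell_*\to g$. For $g<\infty$,*

$$P\big((Nf)^{2/3}(\hat\lambda-2)\le s\big)\to\begin{cases}E\exp\big[-\frac2{3\pi}(gD-s)_+^{3/2}\big],&\text{Hölder or Brownian disorder},\\ E\exp[-\mu_g(s,\infty)],&\text{rough disorder},\end{cases}$$

*where $\mu_g$ is the measure in (16) for $U=g^{3/2-h}B$ and $t=0$. For $g=\infty$, $(\hat\lambda-2)/\ell_*$ converges in law to $D$ or $b(B)$, respectively.*

At $g=0$, both expressions reduce to the Weibull distribution $\exp[-\frac2{3\pi}(-s)_+^{3/2}]$ of [5], here obtained for every β and in the joint limit.

## VI. Conclusion

We have found the limiting law of the largest eigenvalue in three classes of random potentials, for every β and every vanishing strength of the disorder, in complete and in incomplete spectra. Down to Brownian roughness, the disorder translates the edge. Below it, the disorder changes the edge process itself, and the strong-disorder limit is the non-Gaussian endpoint of an obstacle problem. The new laws are characterized by (14)–(16). We have not obtained closed formulas for them or for $K_h$.
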